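\documentclass[12pt]{amsart}
\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\chD}{\check{D}}
\newcommand{\Pish}{\Pi^\sharp}
\newcommand{\scal}[2]{\langle #1,#2 \rangle}
\newcommand{\up}{\uparrow}
\newcommand{\Zcl}{Z_{\mathrm{cl}}}

\begin{document}

\title{Hamiltonian Lie algebroids and horizontal lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blohmann, Ronchi, and Weinstein have determined when the horizontal lift of a bivector field to the dual of a Lie algebroid commutes with the linear Poisson structure. We give a short proof of their theorem. The linear Poisson structure is written as an anchor term minus a torsion term and is differentiated along one horizontal vector field. The Leibniz rule then expresses the Schouten bracket as a sum of two independent terms, which are the two conditions of the theorem. The same decomposition yields their results on momentum sections as bivector maps and on the clean zero locus.
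\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In \cite{BRW}, Blohmann, Ronchi, and Weinstein carried the hamiltonian Lie algebroids of \cite{BW} over from presymplectic to Poisson manifolds. Following an idea of Cabrera, they compared their axioms with the behavior of two bivector fields on the dual $A^*$ of the Lie algebroid: the horizontal lift $\widehat\Pi$ of the bivector field on the base and the linear Poisson structure $\Pi_A$. Their Theorem~4.3 says exactly when $[\widehat\Pi,\Pi_A]=0$. The main purpose of this note is to give a simpler proof of that theorem.

Throughout, $A\to M$ is a Lie algebroid with anchor $\rho$, and $D$ is a linear connection on $A$. The induced connections on $A^*$ and on tensor products are also written $D$. The curvature, the $A$-torsion, and the opposite $A$-connection on $TM$ are
\begin{align*}
  R(v,w)a &= D_vD_wa-D_wD_va-D_{[v,w]}a \,,\\
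  T_A(a,b) &= D_{\rho a}b-D_{\rho b}a-[a,b] \,,\\
  \chD_a v &= [\rho a,v]+\rho(D_va) \,,
\end{align*}
for sections $a,b$ of $A$ and vector fields $v,w$ on $M$. The operator $\chD_a$ is $C^\infty(M)$-linear in $a$ and extends to multivector fields as a derivation of the wedge product. We abbreviate
\begin{equation}
\label{eq:S}
  S_v(a,b) := (D_vT_A)(a,b)-R(v,\rho a)b+R(v,\rho b)a \,,
\end{equation}
which is tensorial in $v$, $a$, and $b$. For a bivector field $\Pi$ we put $\Pish\alpha=\Pi(\alpha,\cdot\,)$, so that $(u\wedge w)^\sharp\alpha=\alpha(u)w-\alpha(w)u$.

\begin{Definition}[{\cite{BRW}}]
\label{def:Ham}
Let $\Pi$ be a bivector field on $M$ and $\mu$ a section of $A^*$. Consider the conditions
\begin{itemize}
\item[(H1)] $\chD\Pi=0$,
\item[(H2)] $\rho a=\Pish\scal{D\mu}{a}$ for all $a\in\Gamma(A)$,
\item[(H3)] $(d_A\mu)(a,b)=\Pi\bigl(\scal{D\mu}{a},\scal{D\mu}{b}\bigr)$ for all $a,b\in\Gamma(A)$,
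\end{itemize}
where $(d_A\mu)(a,b)=\rho a\cdot\scal{\mu}{b}-\rho b\cdot\scal{\mu}{a}-\scal{\mu}{[a,b]}$. We call $\mu$ a \textbf{momentum section} if (H2) holds, and a \textbf{bracket-compatible} one if (H3) holds too. When $\Pi$ is Poisson, $A$ is \textbf{Poisson anchored} if (H1) holds and \textbf{hamiltonian} if all three conditions hold.
\end{Definition}

The theorem states that $\widehat\Pi$ and $\Pi_A$ commute if and only if $\chD\Pi=0$ and $S_v=0$ for all $v$ in the image of $\Pish$. The proof in \cite{BRW}, the only one of the general statement that we know, evaluates $[\widehat\Pi,\Pi_A]$ on four kinds of triples of functions. It needs a separate identity to recognize $S$, and a further long calculation to see that triples of sections of $A$ impose no new condition.

We avoid this by using that $[\Pi_A,\cdot\,]$ is a derivation and that the horizontal lift is multiplicative. It is therefore enough to compute the bracket of $\Pi_A$ with the lift of a \emph{vector} field. Once $\Pi_A$ is expressed through $\rho$ and $T_A$, this takes two lines, in which $\chD$ and $S$ appear in the form in which they were defined.

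\begin{Remark}
The closest precursor of the theorem that we know is due to Mitric \cite[Props.~3.6 and 3.9]{Mitric}, who treats $A=TM$ with a symmetric connection and computes in a frame of horizontal and vertical vector fields. We use such a frame too. The splitting of a linear Poisson structure by a connection is also a familiar device, used for instance in \cite{MMR}.
\end{Remark}

\begin{Remark}
Up to sign, $S$ is the basic curvature of Arias Abad and Crainic \cite{AC}, whose vanishing defines the Cartan connections of Blaom \cite{Blaom}. Its expression by torsion and curvature is found in \cite{KS}, and its role for hamiltonian Lie algebroids is studied in \cite{HI}. Linear multivector fields on $A^*$ form the deformation complex of $A$ \cite{CM}, which a connection identifies with the complex of the adjoint representation up to homotopy \cite{AC}. Equation~\eqref{eq:Lie} below is in substance a low-degree case of this identification. Our contribution is to reduce the theorem to that equation and to derive the equation directly. No result of the works cited here is used in the proofs.
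\end{Remark}

\subsection{Summary of the paper}
Section~\ref{sec:Bivectors} contains the whole proof of the commutation theorem (Theorem~\ref{thm:Main}). Section~\ref{sec:Momentum} is a supplement, in which the same decomposition of $\Pi_A$ gives the two other general theorems of \cite{BRW}. Theorem~\ref{thm:Map} identifies bracket-compatible momentum sections with bivector maps, and Theorem~\ref{thm:Zero} describes their zero locus. The latter includes the isotropy of all orbits in the zero locus, clean or not, which was left open in \cite[Rem.~2.11]{BRW}.

\section{The two bivector fields on $A^*$}
\label{sec:Bivectors}

\subsection{Horizontal and vertical lifts}

We regard functions $f,g$ on $M$ and sections $a,b$ of $A$ as functions on $A^*$, constant and linear on the fibers, respectively. Local coordinates $x^k$ on $M$ and a local frame $e_i$ of $A$ thus give coordinates $(x^k,e_i)$ on $A^*$. In particular, a multivector field on $A^*$ is determined by its values on these two kinds of functions. The linear Poisson structure is defined by
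\begin{equation*}
  \Pi_A(df,dg)=0\,,\qquad
  \Pi_A(da,df)=\rho a\cdot f\,,\qquad
  \Pi_A(da,db)=[a,b]\,.
\end{equation*}

The horizontal lift $\widehat v$ of a vector field $v$ on $M$ and the vertical vector fields $\nu^i:=\partial/\partial e_i$ act by
\begin{equation*}
  \widehat v\cdot f=v\cdot f\,,\qquad
  \widehat v\cdot a=D_va\,,\qquad
  \nu^i\cdot f=0\,,\qquad
  \nu^i\cdot a=a^i\,,
\end{equation*}
where $a=a^ie_i$ and repeated indices are summed. The lift is $C^\infty(M)$-linear and extends to multivector fields by $\widehat{u\wedge w}=\widehat u\wedge\widehat w$. With $\partial_k=\partial/\partial x^k$, the vector fields $\widehat{\partial_k}$ and $\nu^i$ form a local frame of the tangent bundle of $A^*$.

A tensor $B\in\Gamma(\wedge^2A^*\otimes A)$, such as $T_A$ or $S_v$, gives a vertical bivector field
\begin{equation*}
  B^\up:=\tfrac12 B(e_i,e_j)\,\nu^i\wedge\nu^j\,,
\end{equation*}
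characterized by $B^\up(df,\cdot\,)=0$ and $B^\up(da,db)=B(a,b)$. It vanishes only if $B$ does.

The following commutation relations are standard:
\begin{equation}
\label{eq:Comm}
\begin{gathered}
  [\widehat v,\nu^i]=-(D_ve_j)^i\,\nu^j\,,\qquad
  [\widehat v,\widehat w]=\widehat{[v,w]}+\bigl(R(v,w)e_j\bigr)\nu^j\,,\\
  \Lie_{\widehat v}B^\up=(D_vB)^\up\,.
\end{gathered}
\end{equation}
Each is checked by evaluating on $f$ and on the $e_j$. The second is then the definition of $R$, and the third is the definition $(D_vB)(a,b)=D_v(B(a,b))-B(D_va,b)-B(a,D_vb)$.

\subsection{The Schouten bracket}

\begin{Lemma}
\label{lem:Key}
The linear Poisson structure and its Lie derivative along the horizontal lift of a vector field $v$ are
\begin{align}
\label{eq:Split}
  \Pi_A &= \nu^i\wedge\widehat{\rho e_i}-T_A^\up\,,\\
\label{eq:Lie}
  \Lie_{\widehat v}\Pi_A &= -\nu^i\wedge\widehat{\chD_{e_i}v}-S_v^\up\,.
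\end{align}
\end{Lemma}

\begin{proof}
On $(df,dg)$, $(da,df)$, and $(da,db)$, the right side of \eqref{eq:Split} takes the values $0$, $\rho a\cdot f$, and $D_{\rho a}b-D_{\rho b}a-T_A(a,b)=[a,b]$. This proves \eqref{eq:Split}. Differentiating it with the help of \eqref{eq:Comm}, we get
\begin{equation*}
\begin{split}
  \Lie_{\widehat v}\Pi_A
  ={}& -\nu^i\wedge\widehat{\rho(D_ve_i)}+\nu^i\wedge\widehat{[v,\rho e_i]}\\
     & +\bigl(R(v,\rho e_i)e_j\bigr)\,\nu^i\wedge\nu^j-(D_vT_A)^\up\,.
\end{split}
\end{equation*}
By the definition of $\chD$, the first line is $-\nu^i\wedge\widehat{\chD_{e_i}v}$. Antisymmetrizing in $i$ and $j$ shows that the second line is $-S_v^\up$.
\end{proof}

\begin{Theorem}[{\cite[Thm.~4.3]{BRW}}]
\label{thm:Main}
For a Lie algebroid $A\to M$ with a connection $D$ and any bivector field $\Pi$ on $M$, the following are equivalent:
\begin{itemize}
\item[(i)] $[\widehat\Pi,\Pi_A]=0$.
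\item[(ii)] $\chD\Pi=0$, and
\begin{equation*}
  (D_vT_A)(a,b)-R(v,\rho a)b+R(v,\rho b)a=0
\end{equation*}
for all $m\in M$, $a,b\in A_m$, and $v\in\Pish(T_m^*M)$.
\end{itemize}
\end{Theorem}

\begin{proof}
We claim that
\begin{equation}
\label{eq:Bracket}
  [\widehat\Pi,\Pi_A]
  =\nu^i\wedge\widehat{\chD_{e_i}\Pi}-\widehat{\partial_k}\wedge S^\up_{\Pish dx^k}\,.
\end{equation}
Both sides are local and additive in $\Pi$, so we may take $\Pi=u\wedge w$. The Leibniz rule of the Schouten bracket and \eqref{eq:Lie} give
\begin{equation*}
\begin{split}
  [\widehat u\wedge\widehat w,\Pi_A]
  &=\widehat u\wedge\Lie_{\widehat w}\Pi_A-\widehat w\wedge\Lie_{\widehat u}\Pi_A\\
  &=\nu^i\wedge\bigl(\widehat u\wedge\widehat{\chD_{e_i}w}+\widehat{\chD_{e_i}u}\wedge\widehat w\bigr)
   -\bigl(\widehat u\wedge S_w^\up-\widehat w\wedge S_u^\up\bigr)\,.
\end{split}
\end{equation*}
Since $\Pish dx^k=u^kw-w^ku$, this is \eqref{eq:Bracket}.

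In the frame $(\widehat{\partial_k},\nu^i)$, the first term on the right side of \eqref{eq:Bracket} has exactly one vertical factor and the second has exactly two. Hence the bracket vanishes if and only if all $\chD_{e_i}\Pi$ and all $S_{\Pish dx^k}$ vanish, which is (ii).
\end{proof}

\begin{Remark}
Nothing depends on the degree of $\Pi$. For every $p$-vector field $P$ with $p\geq1$, we have
\begin{equation*}
  [\Pi_A,\widehat P]
  =\nu^i\wedge\widehat{\chD_{e_i}P}+S^\up_{\partial_k}\wedge\widehat{\iota_{dx^k}P}\,.
\end{equation*}
Indeed, for $p=1$ this is \eqref{eq:Lie}, and each side, viewed as an operator $\delta$, satisfies $\delta(P\wedge Q)=\delta P\wedge\widehat Q+(-1)^p\widehat P\wedge\delta Q$.
\end{Remark}

\begin{Example}
Let $A=TM$ and let $D$ be torsion-free. Then $\chD=D$, and the first Bianchi identity turns \eqref{eq:S} into $S_v(a,b)=R(a,b)v$. So $\widehat\Pi$ commutes with the canonical Poisson structure of $T^*M$ if and only if $D\Pi=0$ and $R(a,b)\circ\Pish=0$ for all $a,b$. These are the conditions of \cite[Prop.~3.9]{Mitric}.
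\end{Example}

\section{Momentum sections}
\label{sec:Momentum}

\subsection{Momentum sections as bivector maps}

For a section $\mu$ of $A^*$, we write $\gamma_a:=\scal{D\mu}{a}\in\Omega^1(M)$ and $\gamma_i:=\gamma_{e_i}$. The identity $v\cdot\scal{\mu}{a}=\scal{\mu}{D_va}+\gamma_a(v)$ says that the tangent map of $\mu:M\to A^*$ is
\begin{equation}
\label{eq:Tmu}
  T\mu(v)=\widehat v+\gamma_i(v)\,\nu^i\,.
\end{equation}
A smooth map between manifolds with bivector fields is a \textbf{bivector map} if its pullback preserves the brackets of functions. Equivalently, its tangent map sends one bivector to the other at every point.

\begin{Theorem}[{\cite[Thm.~4.6]{BRW}}]
\label{thm:Map}
Let $\Pi$ be any bivector field on $M$ and $\mu$ a section of $A^*$. The following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is a bracket-compatible momentum section.
\item[(ii)] $\mu:(M,\Pi)\to(A^*,\widehat\Pi+\Pi_A)$ is a bivector map.
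\end{itemize}
\end{Theorem}

\begin{proof}
By \eqref{eq:Tmu}, the image of $\Pi$ under $T\mu$ is
\begin{equation*}
  \widehat\Pi+\nu^i\wedge\widehat{\Pish\gamma_i}+\tfrac12\Pi(\gamma_i,\gamma_j)\,\nu^i\wedge\nu^j\,.
\end{equation*}
Comparing with \eqref{eq:Split} along $\mu$, we see that (ii) is equivalent to (H2) together with
\begin{equation}
\label{eq:H3}
  \Pi(\gamma_a,\gamma_b)=-\scal{\mu}{T_A(a,b)}\,.
\end{equation}
If (H2) holds, then $\gamma_b(\rho a)=\Pi(\gamma_a,\gamma_b)$, so that
\begin{equation*}
\begin{split}
  (d_A\mu)(a,b)&=\gamma_b(\rho a)-\gamma_a(\rho b)+\scal{\mu}{T_A(a,b)}\\
  &=2\,\Pi(\gamma_a,\gamma_b)+\scal{\mu}{T_A(a,b)}\,.
\end{split}
\end{equation*}
Thus \eqref{eq:H3} is equivalent to (H3), as in \cite[Prop.~2.9]{BRW}.
\end{proof}

\subsection{The zero locus}

Let $Z=\mu^{-1}(0)$. Its \textbf{clean locus} $\Zcl$ is the set of points $m$ near which $Z$ is a submanifold and at which $T_mZ=\ker(D\mu)_m$. At a smooth point of $Z$ the inclusion $T_mZ\subset\ker(D\mu)_m$ is automatic, and the dimension of the kernel is upper semicontinuous. Hence $\Zcl$ is open in the smooth part of $Z$, and so is a submanifold, possibly with components of different dimensions.

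A submanifold $N$ is coisotropic if $\Pish(TN^\circ)\subset TN$, where $TN^\circ$ is the conormal bundle; in that case $\Pish(TN^\circ)$ is its characteristic distribution. It is isotropic if $TN\subset\Pish(TN^\circ)$. The orbits of $A$ are swept out by the flows of the vector fields $\rho a$, and their tangent spaces are the $\rho(A_m)$.

\begin{Theorem}[{cf.~\cite[Prop.~2.10 and Thm.~2.12]{BRW}}]
\label{thm:Zero}
Let $\mu$ be a bracket-compatible momentum section. Then $Z$ and $\Zcl$ are unions of orbits of $A$, the submanifold $\Zcl$ is coisotropic with characteristic distribution $\rho(A)|_{\Zcl}$, and every orbit in $Z$ is isotropic.
\end{Theorem}

\begin{proof}
By (H2) and \eqref{eq:H3}, we have
\begin{equation}
\label{eq:Parallel}
  \gamma_b(\rho a)=-\scal{\mu}{T_A(a,b)}\,.
\end{equation}
Together with \eqref{eq:Tmu}, this shows that $\rho a$ is $\mu$-related to the vector field
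\begin{equation*}
  Y_a:=\widehat{\rho a}-T_A(a,e_j)\,\nu^j
\end{equation*}
on $A^*$. It is also related to $Y_a$ by the zero section $o$, on which the linear functions $T_A(a,e_j)$ vanish. So the local flows $\varphi_t$ of $\rho a$ and $\Phi_t$ of $Y_a$ satisfy
\begin{equation*}
  \Phi_t\circ\mu=\mu\circ\varphi_t\,,\qquad \Phi_t\circ o=o\circ\varphi_t\,.
\end{equation*}
It follows that $\varphi_t$ preserves the set $Z$ where $\mu=o$. Along $Z$, it preserves the spaces $\{v\mid T\mu(v)=To(v)\}=\ker D\mu$. Therefore it preserves $\Zcl$.

Let $m\in Z$ and let $W=\{\gamma_b\mid b\in A_m\}$, which is the annihilator of $\ker(D\mu)_m$. By (H2), $\Pish W=\rho(A_m)$. By \eqref{eq:Parallel}, $W$ annihilates $\rho(A_m)$. Hence $\rho(A_m)\subset\Pish\bigl(\rho(A_m)^\circ\bigr)$, that is, the orbit is isotropic at $m$. If $m\in\Zcl$, then $W=(T_m\Zcl)^\circ$, and $\Pish W=\rho(A_m)\subset T_m\Zcl$ proves the remaining claims.
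\end{proof}

\end{document}
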